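\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[font=small]{caption}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\LARGE A short proof that Laakso graphs do not embed into
diamond graphs with uniformly bounded distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diamond graphs and Laakso graphs often play the same role in
nonembeddability results. Nevertheless, Ostrovska and Ostrovskii
proved that the Laakso graphs cannot be embedded into the diamond
graphs with uniformly bounded distortions. The purpose of this paper
is to give a short elementary proof of their theorem. It rests on one
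inequality for the images of four vertices, which follows from the
pigeonhole principle. The same argument shows that every embedding of
the Laakso graph of level $n$ into a diamond graph of any branching
has distortion at least $2^{n/6}/3$.
\end{abstract}

{\small \noindent{\bf Keywords.} bilipschitz embedding, diamond
graphs, distortion, Laakso graphs}\medskip

{\small \noindent{\bf 2020 Mathematics Subject Classification.}
Primary: 46B85; Secondary: 05C12, 30L05.}

\section{Introduction}

Diamond graphs and Laakso graphs are standard sources of lower bounds
for distortions of metric embeddings, see
\cite{GNRS04,JS09,LP01,Ost13}. Either family characterizes
superreflexivity of Banach spaces \cite{JS09}, and one may wonder
whether such parallels come from an embedding of one family into the
other. They do not. In one direction, the obstruction is the doubling
condition, which holds uniformly for Laakso graphs
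\cite[Theorem 2.3]{LP01} but not for diamonds. The other direction is
a theorem of Ostrovska and Ostrovskii \cite{OO17}, and our goal is to
simplify its proof. We begin by recalling the definitions.

\begin{definition}[\cite{GNRS04}]\label{D:Diamonds}
The {\it diamond graph} $D_0$ is a single edge. To get $D_{m+1}$,
replace every edge $uv$ of $D_m$ by two paths $u,a,v$ and $u,b,v$,
where $a$ and $b$ are new vertices. The subgraph of $D_m$ which
evolves from an edge $uv$ of $D_j$, $j\le m$, is called the {\it
subdiamond} with {\it ends} $u$ and $v$.
\end{definition}

The second family is due to Lang and Plaut, who built on an idea of
Laakso \cite{Laa02}.

\begin{definition}[\cite{LP01}]\label{D:Laakso}
The {\it Laakso graph} $L_0$ is a single edge. To get $L_{n+1}$,
replace every edge $uv$ of $L_n$ by the six edges
\begin{equation}\label{E:Six}
ux,\quad xa,\quad ay,\quad xb,\quad by,\quad yv,
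\end{equation}
where $x,a,b,y$ are new vertices.
\end{definition}

All edges have length $1$, and the vertex set $V(G)$ of a graph $G$
carries the shortest path metric $d_G$. The inclusions
$V(D_j)\subset V(D_{j+1})$ and $V(L_j)\subset V(L_{j+1})$ multiply all
distances by $2$ and by $4$, respectively. The next definition allows
rescaling, so our results also cover the weighted versions of these
graphs, with edge lengths $2^{-m}$ and $4^{-n}$.

\begin{definition}\label{D:Bilip}
Let $C\ge1$. A map $F:X\to Y$ of metric spaces is a {\it
$C$-bilipschitz embedding} if, for some $r>0$,
\begin{equation}\label{E:MapDist}
\forall u,v\in X\quad r\,d_X(u,v)\le d_Y(Fu,Fv)\le rC\,d_X(u,v).
\end{equation}
The least such $C$ is the {\it distortion} of $F$. A sequence
$\{X_n\}$ admits {\it uniformly bilipschitz embeddings} into a
sequence $\{Y_m\}$ if there is one constant $C$ such that every $X_n$
has a $C$-bilipschitz embedding into some $Y_m$.
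\end{definition}

\begin{theorem}[Ostrovska and Ostrovskii \cite{OO17}]\label{T:Main}
There are no uniformly bilipschitz embeddings of
$\{L_n\}_{n=0}^\infty$ into $\{D_m\}_{m=0}^\infty$.
\end{theorem}

The only earlier proof known to us is the original one. It classifies
the cycles of a diamond, extends the embedding to simplicial
complexes, and uses a topological result of Rabinovich and Raz
\cite{RR98} to find a long cycle in the image of each long cycle. It
then compares cyclic orders in order to locate the corresponding
subdiamonds, and follows them along a quaternary tree of cycles.

None of these steps is needed below. We show directly that an
embedding must take a shortcut: a distance made up of $16$ steps in
$L_n$ is covered in the image by about $15$ steps of the same level.
Repeating this from level to level contradicts \eqref{E:MapDist}.

Two ideas are borrowed. The first is that a vertex of a diamond has a
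neighborhood with only two exits, so that two of any three paths
leaving it use the same exit. Ostrovskii \cite[Section 3]{Ost14} used
this for embeddings of binary trees; see also \cite{LNOO18}.
Two-vertex cuts are used in \cite{OO17} as well. The second is the
comparison of the largest stretches of edges at successive levels,
familiar from \cite{JS09,Klo14,LP01}. What we add is Lemma
\ref{L:Theta} and the shortcut it produces. No result of these papers
is assumed in the proof.

Our terminology follows \cite{BM08} for graphs and \cite{Ost13} for
embeddings.

\section{Proof of the main result}\label{S:Proof}

Let $F:V(L_n)\to V(D_m)$ satisfy \eqref{E:MapDist}. We have to bound
$n$ in terms of $C$ alone. Equip $V(D_m)$ with the metric
$d=d_{D_m}/(rC)$, so that
\begin{equation}\label{E:Bilip}
\forall u,v\in V(L_n)\quad
C^{-1}d_{L_n}(u,v)\le d(Fu,Fv)\le d_{L_n}(u,v),
\end{equation}
and write $B(w,\rho)$ for closed balls in this metric.

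List the vertices of $D_m$ by taking first those of $D_0$, then the
remaining vertices of $D_1$, and so on, in any order within each
group. One vertex is {\it older} than another if it comes earlier in
the list. The first lemma is a form of the two-exit observation of
\cite{Ost14}, and it is all that we need to know about diamonds.

\begin{lemma}\label{L:Exits}
Let $w'$ be older than $w$, and let $\rho=d(w,w')$. There is a set
$S\subset B(w,\rho)$ of at most two vertices, each older than $w$,
which meets every walk from $w$ to a vertex outside $B(w,\rho)$.
\end{lemma}

\begin{proof}
Let $D_j$ be the first diamond containing $w$, and let $S$ be the set
of neighbors of $w$ in $D_j$. If $j=0$, then $S=\{w'\}$. Otherwise $S$
consists of two vertices of $D_{j-1}$.

Let $U$ be the union of the subdiamonds which evolve from the edges
$ws$, $s\in S$. A walk can leave $U$ only through $S$. By induction on
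the construction, every edge of a subdiamond lies on a shortest path
between its ends. Hence $d_{D_m}(w,z)\le2^{m-j}$ for all $z\in V(U)$.
On the other hand, $d_{D_m}(w,w')\ge2^{m-j}$, because $w$ and $w'$ are
distinct vertices of $D_j$. Thus $S\subset V(U)\subset B(w,\rho)$.
\end{proof}

\begin{definition}\label{D:Theta}
Two distinct vertices $x,y$ form a {\it theta pair} if $L_n$ is the
union of three connected subgraphs $G_1,G_2,G_3$ with
$V(G_i)\cap V(G_j)=\{x,y\}$ for $i\ne j$.
\end{definition}

In this situation, every path from $G_i$ to $G_j$, $i\ne j$, contains
$x$ or $y$.

\begin{lemma}\label{L:Theta}
If $\{x,y\}$ and $\{x',y'\}$ are theta pairs and
$d_{L_n}(x,x')>2C^2$, then
\[\min\{d(Fx,Fy),\,d(Fx',Fy')\}\le d(Fx,Fx')+4C.\]
\end{lemma}

\begin{proof}
Let $w$ and $w'$ be the oldest vertices of $B(Fx,C)$ and $B(Fx',C)$,
respectively. These balls are disjoint by \eqref{E:Bilip}, so by
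symmetry we may assume that $w'$ is older than $w$. Take $\rho$ and
$S$ from Lemma \ref{L:Exits}. By the choice of $w$,
\begin{equation}\label{E:Miss}
S\cap B(Fx,C)=\emptyset.
\end{equation}
Since $d(Fx,w)\le C$ and $\rho\le d(Fx,Fx')+2C$, it suffices to prove
that $d(w,Fy)\le\rho+C$. We may therefore assume that
$Fy\notin B(w,\rho)$.

Let $G_1,G_2,G_3$ be the subgraphs for the pair $\{x,y\}$. In each of
them choose a path from $x$ to $y$, and join the images of its
consecutive vertices by shortest paths of $D_m$; these have $d$-length
at most $1$. We get three walks from $Fx$ to $Fy$. A shortest path
from $w$ to $Fx$ misses $S$ by \eqref{E:Miss}, so Lemma \ref{L:Exits}
forces each of the three walks to meet $S$. Two of them contain the
same vertex $s\in S$.

Thus there are vertices $z$ of $G_i$ and $\tilde z$ of $G_j$, with
$i\ne j$, whose images are within $1/2$ of $s$. By \eqref{E:Bilip},
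$d_{L_n}(z,\tilde z)\le C$. A shortest path from $z$ to $\tilde z$
contains some $t\in\{x,y\}$, and $t$ is within $C/2$ of $z$ or
$\tilde z$. Therefore $d(s,Ft)\le 1/2+C/2\le C$. Now \eqref{E:Miss}
shows that $t=y$, whence
$d(w,Fy)\le d(w,s)+d(s,Fy)\le\rho+C$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.68]
\draw[thick] (0,0)--(16,0);
\foreach \p in {1,5,9,13} \draw (\p,0)--++(1,.7)--++(1,-.7);
\draw (4,0) .. controls (5,2.4) and (11,2.4) .. (12,0);
\draw[dashed] (0,0) .. controls (1,3.8) and (15,3.8) .. (16,0);
\foreach \p in {0,...,16} \draw[fill=white] (\p,0) circle (.11);
\foreach \p in {1,3,4,12} \fill (\p,0) circle (.14);
\foreach \p in {0,1,3,4,8,12,16} \node at (\p,-.55) {$z_{\p}$};
\end{tikzpicture}
\caption{The theta pairs $\{z_1,z_3\}$ and $\{z_4,z_{12}\}$. Arcs
stand for paths. The dashed one exists because the edge $z_0z_{16}$
was on a cycle.}\label{F:Path}
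\end{center}
\end{figure}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Call an edge of $L_j$ {\it cyclic} if it lies on a cycle of $L_j$. If
$j<n$ and $uv$ is cyclic, then so are the six edges \eqref{E:Six}
which replace it. Moreover, the vertices $x,y$ of \eqref{E:Six} form a
theta pair in $L_n$. Indeed, let $G_1$ evolve from $xa,ay$, let $G_2$
evolve from $xb,by$, and let $G_3$ evolve from all other edges of
$L_{j+1}$. The graph $G_3$ is connected because $uv$ is cyclic.

For $0\le k<n$ put
\[\lambda_k=\max\{d(Fu,Fv):\ uv\text{ is a cyclic edge of }L_{n-k}\}.\]
By \eqref{E:Bilip}, $4^k/C\le\lambda_k\le4^k$. Let $q$ be the least
integer with $4^q>2C^2$. We claim that
\begin{equation}\label{E:Rec}
\lambda_{k+2}\le15\lambda_k+4C\qquad\text{for } q\le k<n-2.
\end{equation}

Let $uv$ be a cyclic edge of $L_{n-k-2}$. Two steps of the
construction turn it into a copy of $L_2$, in which we choose a
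shortest path $u=z_0,z_1,\dots,z_{16}=v$; see Figure \ref{F:Path}. Its
edges are cyclic in $L_{n-k}$, so $d(Fz_i,Fz_{i+1})\le\lambda_k$ for
$0\le i<16$. The edge $uv$ produces the theta pair $\{z_4,z_{12}\}$,
and the edge $z_0z_4$ of $L_{n-k-1}$ produces the theta pair
$\{z_1,z_3\}$. Since $d_{L_n}(z_3,z_4)=4^k>2C^2$, Lemma \ref{L:Theta}
gives
\[\min\{d(Fz_1,Fz_3),\,d(Fz_4,Fz_{12})\}\le\lambda_k+4C.\]
So either two or eight consecutive steps of the chain
$Fz_0,\dots,Fz_{16}$ can be replaced by a single step of length at
most $\lambda_k+4C$. At most $14$ other steps remain, and the triangle
inequality yields \eqref{E:Rec}.

By \eqref{E:Rec}, $\lambda_{k+2}+C\le15(\lambda_k+C)$. Hence, for
every integer $i\ge0$ with $q+2i<n$,
\begin{equation}\label{E:Iter}
16^i\,4^q/C\le\lambda_{q+2i}\le15^i(4^q+C)\le2\cdot15^i\,4^q,
\end{equation}
that is, $(16/15)^i\le2C$. Consequently
$n\le q+2+2\log_{16/15}(2C)$, and this bound depends only on $C$.
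\end{proof}

\section{Consequences and discussion}\label{S:Conseq}

The proof does not use the number of branches of a diamond. For
$\kappa\in\{2,3,\dots\}\cup\{\infty\}$, define the {\it diamonds of
branching} $\kappa$, denoted $D_{m,\kappa}$, by taking $\kappa$ paths
of length $2$ instead of two in Definition \ref{D:Diamonds} (countably
many if $\kappa=\infty$); see \cite{LNOO18}. Using all four small
quadrilaterals of Figure \ref{F:Path}, we get the following estimate.

\begin{corollary}\label{C:Quant}
For all $n,m$ and $\kappa$, every bilipschitz embedding of $L_n$ into
$D_{m,\kappa}$ has distortion at least $2^{n/6}/3$.
\end{corollary}

\begin{proof}
Section \ref{S:Proof} applies to $D_{m,\kappa}$ as written. If
$\kappa=\infty$, we well-order each group of vertices in the list, so
that every ball still has an oldest vertex.

Return to the proof of \eqref{E:Rec}. If
$d(Fz_4,Fz_{12})\le\lambda_k+4C$, then $d(Fu,Fv)\le9\lambda_k+4C$.
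Otherwise, consider the theta pairs $\{z_1,z_3\}$, $\{z_5,z_7\}$,
$\{z_9,z_{11}\}$ and $\{z_{13},z_{15}\}$. Each contains a neighbor of
$z_4$ or $z_{12}$ on the path, so by Lemma \ref{L:Theta} its image has
diameter at most $\lambda_k+4C$. In both cases
$d(Fu,Fv)\le12\lambda_k+16C$, and therefore
$\lambda_{k+2}+2C\le12(\lambda_k+2C)$.

Since $2C\le4^q$, iterating as in \eqref{E:Iter} gives
$n\le q+2+2\log_{4/3}(2C)$. Finally, $q\le\log_2C+\frac32$ and
$(4/3)^5>4$, so
\[n\le\log_2C+\tfrac72+5\log_2(2C)\le6\log_2(3C).\qedhere\]
\end{proof}

No rate of growth is stated in \cite{OO17}; the parameters chosen
there give a lower bound of order $2^{2n/13}$ for $\kappa=2$. We do
not claim that the exponent in Corollary \ref{C:Quant} is optimal.

Ostrovska and Ostrovskii observed that their theorem depends on the
proportions of $L_1$. The argument above identifies a proportion which
matters: a pendant path of $L_1$ is shorter than half of its cycle.

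\begin{example}\label{Ex:Type}
Let $\alpha,\gamma\ge1$ and $\beta\ge2$ be integers, and put
$N=\alpha+\beta+\gamma$. In Definition \ref{D:Laakso}, replace each
directed edge $uv$ by a path of length $\alpha$, followed by two
parallel paths of length $\beta$, followed by a path of length
$\gamma$, all directed from $u$ to $v$. If
$\min\{\alpha,\gamma\}<\beta$, the resulting graphs have no uniformly
bilipschitz embeddings into diamonds.

Indeed, the proof of Lemma \ref{L:Theta} works with any connected
graph in place of $L_n$. By symmetry, let $\gamma<\beta$. Two steps of
the construction now give a path $z_0,\dots,z_{N^2}$ with theta pairs
$\{z_{\alpha N-\gamma-\beta},z_{\alpha N-\gamma}\}$ and
$\{z_{\alpha N},z_{(\alpha+\beta)N}\}$. For $N^k>2C^2$, the lemma
replaces at least $\beta$ steps by one of length at most
$\gamma\lambda_k+4C$. Hence $\lambda_{k+2}\le(N^2-1)\lambda_k+4C$,
while $N^k/C\le\lambda_k\le N^k$, and we conclude as before.
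\end{example}

The inequality $\min\{\alpha,\gamma\}<\beta$ cannot be relaxed to a
non-strict one: for $(\alpha,\beta,\gamma)=(2,2,4)$ these graphs embed
into diamonds isometrically \cite[Section 3]{OO17}.

\end{document}
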